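\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\z}{\zeta}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sech}{sech}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{The best constant in the variance bound from a zero-free sector,\\ and the cost of exceptional zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X\in\{0,\ldots,n\}$ be a random variable with $\PP(X=0)\PP(X=n)>0$, and suppose that every zero $\z$ of its probability generating function satisfies $|\arg\z|\geq\delta$ and $R^{-1}\leq|\z|\leq R$. Put $k=\pi/\delta$. Michelen and Sahasrabudhe proved that $\Var(X)\geq cR^{-2k}n$. We determine the order of the best coefficient of $n$ for every fixed $\delta$. When $k>2$ is not an integer, it is $R^{-k}\sqrt{\log R}$ for large $R$. When $k$ is an integer, or $R\leq e$, it is
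\[ R^{-k}\min\{k,\,1+(k\log R)^2\} \]
up to absolute constants. We also weaken the hypothesis by allowing $m$ of the zeros to lie anywhere. For large $n$ this divides the best coefficient by a factor of order exactly $m+1$, uniformly in $\delta$ and $R$.
\end{abstract}

\section{Introduction}

Lower bounds on fluctuations usually come from some independence hidden in the random variable. The zeros of the generating function offer another source, which is available even when no such structure is known. For a random variable $X\in\{0,\ldots,n\}$, write $p_j=\PP(X=j)$ and $f_X(z)=\sum_j p_jz^j$. For $\delta\in(0,\pi]$ and $R\geq1$, put
\[ A(\delta,R)=\{\z\in\C: |\arg\z|\geq\delta,\ R^{-1}\leq|\z|\leq R\},\qquad k=\pi/\delta. \]
Michelen and Sahasrabudhe \cite[Theorem 2]{MS} showed that if $p_0p_n>0$ and all zeros of $f_X$ lie in $A(\delta,R)$, then
\begin{equation}\label{eq:MS} \Var(X)\geq cR^{-2k}n. \end{equation}
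For integer $k$, the powers of $1+(z/R)^k$ give variance of order $kR^{-k}n$, and they asked for the gap between this example and \eqref{eq:MS} to be closed.

In this paper we find the true order of the constant in \eqref{eq:MS}, and we show that the sector need not be free of zeros. Define
\[ \Lambda=\Lambda(\delta,R):=R^{-k}\min\{k,\,1+(k\log R)^2\}. \]

\begin{theorem}\label{thm:main}
Let $X\in\{0,\ldots,n\}$ be a random variable with $p_0p_n>0$. If at most $m$ zeros of $f_X$, counted with multiplicity, lie outside $A(\delta,R)$, then
\[ \Var(X)\geq\frac{c\Lambda n-Ck^2m}{m+1}, \]
where $c,C>0$ are absolute constants.
\end{theorem}

Nothing is assumed about the $m$ exceptional zeros. They may approach the point $1$ as $n$ grows, and their number may be a small multiple of $n$.

For $m=0$ and $R\geq2$, the theorem matches the example above. One might therefore expect $R^{-k}$ to be the right order for every fixed $\delta$. This is false unless $k$ is an integer. Let $v=v(\delta,R)$ be the largest number such that $\Var(X)\geq vn$ whenever $p_0p_n>0$ and all zeros of $f_X$ lie in $A(\delta,R)$.

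\begin{theorem}\label{thm:order}
Fix $\delta\in(0,\pi]$. For $R\geq2$ we have, with constants depending only on $\delta$,
\[ v(\delta,R)\asymp
\begin{cases}
R^{-k} & \text{if $k$ is an integer},\\
R^{-1} & \text{if } 1<k<2,\\
R^{-k}\sqrt{\log R} & \text{if $k>2$ is not an integer}.
\end{cases} \]
\end{theorem}

\subsection{A corollary of the proof of Theorem~\ref{thm:main}}

Our argument bounds the characteristic function of $X$, so it also gives an inequality of Littlewood--Offord type.

\begin{corollary}\label{cor:LO}
Under the hypotheses of Theorem~\ref{thm:main}, for all $t\geq k$ we have
\[ \sup_{a\in\R}\PP(|X-a|\leq t)\leq Ct\left(\frac{m+1}{\Lambda n}\right)^{1/2}, \]
where $C$ is an absolute constant.
\end{corollary}

For $m=0$ and $R\geq2$ this gives $\max_jp_j\leq C\delta^{-1/2}R^{\pi/(2\delta)}n^{-1/2}$. The bound in \cite[Corollary 4]{MS} is $C\delta^{-1}R^{\pi/\delta}n^{-1/2}$. The new bound is attained, up to the constant, by high powers of $1+(z/R)^k$; see \cite[Section 1.3]{MS}.

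\subsection{Earlier work}

Zero-free regions were used to prove central limit theorems by Lebowitz, Pittel, Ruelle and Speer \cite{LPRS} and by Michelen and Sahasrabudhe \cite{CLT}. The closest result to ours is \eqref{eq:MS}, together with its refinement in \cite[Section 7]{MS}, which gains a factor $\max\{1,\eps/\delta\}$ when $R\geq1+\eps$ and $\eps<1$. Theorem~\ref{thm:main} contains both. We know of no published improvement of them.

Several of our tools have precedents. The comparison of a potential with its own reflection is used in \cite{CLT} and by Eremenko and Fryntov \cite[Lemma 1]{EF2}. Opening a sector by a power map, so as to obtain the potential of a measure on the negative axis, is a step in the work of Bergweiler and Eremenko \cite{BE}. From \cite{BE} we also take the method of turning potentials into polynomials by a theorem of De Angelis \cite{DA}. One of our examples starts from a potential that is independent of the argument outside $|\arg z|<2\delta$, a device due to Eremenko and Fryntov \cite{EF1}.

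\subsection{Sharpness of results}

Let $v_m=v_m(\delta,R)$ be the limit inferior, as $n\to\infty$, of $\inf\Var(X)/n$, where the infimum is over all $X$ as in Theorem~\ref{thm:main}. Taking powers of $f_X$ shows that $v_0=v$. The next result shows that neither the shape of $\Lambda$ nor the factor $m+1$ can be improved.

\begin{theorem}\label{thm:sharp}
The following hold with absolute implied constants.
\begin{enumerate}
\item If $(k-\lfloor k\rfloor)\log R\leq1$, then $v(\delta,R)\asymp\Lambda(\delta,R)$. In particular this holds if $k$ is an integer or $R\leq e$.
\item For all $\delta$, $R$ and $m$, we have $v_m(\delta,R)\asymp v(\delta,R)/(m+1)$.
\end{enumerate}
\end{theorem}

We do not determine how the constants in the last case of Theorem~\ref{thm:order} depend on $\delta$. Uniformly in $\delta\leq\pi/3$ and $R\geq1$, we show only that
\begin{equation}\label{eq:uniform} c\Lambda\leq v\leq C\Lambda\sqrt{1+k\log R}. \end{equation}

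\subsection{Outline of proof}

We work with $u(w)=\log|f_X(e^w)f_X(e^{-w})|$, for which the sector becomes a strip. In Section~\ref{sec:growth} we represent $u$ in this strip by a polynomial of degree at most $m$ and a measure on the boundary whose negative part is small. This yields a single number $B$ that controls both the growth of $u$ on the real axis and its decay on the imaginary axis. The decay bounds the variance from below in terms of $B$. In Section~\ref{sec:count} we bound $B$ from below, by showing that a function of slow growth cannot have many zeros in the annulus. These two steps prove Theorem~\ref{thm:main}.

If $k$ is not an integer, then $u$ cannot be close to $2i\delta$-periodic outside the annulus. In Section~\ref{sec:log} we show that this forces the boundary measure to have mass at each of the $\log R$ intermediate scales. Balancing this against the Cauchy--Schwarz inequality produces the factor $\sqrt{\log R}$. The matching examples are built in Section~\ref{sec:examples}, and the theorems are assembled in Section~\ref{sec:proofs}.

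\section{Basic definitions and properties}

We write $a\lesssim b$ for $a\leq Cb$, and $a\asymp b$ if also $b\lesssim a$. Constants are absolute unless we say otherwise. Throughout,
\[ w=x+iy,\qquad L=\log R,\qquad \ell=kL. \]
In Sections~\ref{sec:growth}--\ref{sec:log}, $X$ is as in Theorem~\ref{thm:main}, with $n\geq1$. Let $X'$ be an independent copy of $X$ and put
\[ F(w)=f_X(e^w)f_X(e^{-w})=\E e^{w(X-X')},\qquad u=\log|F|. \]
If $\z_1,\ldots,\z_n$ are the zeros of $f_X$, and $s_j=\bigl|\log|\z_j|\bigr|$ and $\theta_j=\arg\z_j$, then
\begin{equation}\label{eq:roots}
u(w)=\frac12\sum_{j=1}^n\sum_{\pm}\log\frac{\cosh(x\pm s_j)-\cos(y-\theta_j)}{\cosh s_j-\cos\theta_j}.
\end{equation}
Here $|\theta_j|\geq\pi/n$, because $\Im f_X(re^{i\theta})>0$ for $0<\theta<\pi/n$.

The function $u$ is subharmonic, $2\pi i$-periodic, and even in each of $x$ and $y$. On the real axis it is convex, with $u(0)=0$ and $u''(0)=2\Var(X)$. On the imaginary axis, $u(iy)=2\log|\E e^{iyX}|$. Since $p_j\geq0$, we have
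\begin{equation}\label{eq:wp} u(x+iy)\leq u(x). \end{equation}
Following \cite{MS}, we call a function satisfying \eqref{eq:wp} \emph{weakly positive}.

We call $\delta$ \emph{generic} if no $|\theta_j|$ equals $\delta$. This can be arranged by decreasing $\delta$ slightly, which creates no new exceptional zeros. For generic $\delta$ we define
\[ \nu(t)=-\delta^{-1}u_y(t+i\delta)=\delta^{-1}\Im\frac{F'}{F}(t+i\delta). \]
This function is continuous and even, and it decays exponentially as $|t|\to\infty$.

Finally, we write the Poisson kernel of a half-cylinder as
\begin{equation}\label{eq:K}
K(a,\theta)=\frac{\sinh a}{\cosh a-\cos\theta},\qquad \partial_aK(a,\theta)=\frac{1-\cosh a\cos\theta}{(\cosh a-\cos\theta)^2}.
\end{equation}
With $T=\tanh(a/2)$ we have $K=T/(T^2\cos^2(\theta/2)+\sin^2(\theta/2))$. From these formulas, for $a>0$,
\begin{equation}\label{eq:Kbounds}
\tanh(a/2)\leq K(a,\theta)\leq1+2/a,\qquad K(2a,\theta)\leq2K(a,\theta),\qquad|\partial_aK(a,\theta)|\leq2/a^2.
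\end{equation}
More generally, $K(a,\theta)/a$ is decreasing in $a>0$.

\section{Relating the growth of $u$ to the variance}\label{sec:growth}

The goal of this section is the following lemma.

\begin{lemma}\label{lem:B}
There is a number $B\geq m$ such that
\begin{align}
u(x)&\leq CBe^{k|x|} &&\text{for } x\in\R, \label{eq:growth}\\
u(iy)&\leq Cm-cBk^2y^2 &&\text{for } |y|\leq\delta/2, \label{eq:decay}\\
\Var(X)&\geq k^2(cB-Cm)/(m+1). \label{eq:varB}
\end{align}
\end{lemma}

We first represent $u$ in the strip. Write $\nu=\nu_+-\nu_-$ for the decomposition into positive and negative parts, and put $D(x)=u(x)-u(x+2i\delta)\geq0$.

\begin{lemma}\label{lem:rep}
Let $\delta$ be generic and put $\xi=\sinh^2(kw/2)$. There is a real polynomial $P$ of degree at most $m$, with $P(0)=1$, such that for $|y|<\delta$
\begin{equation}\label{eq:rep}
u(w)=\log|P(\xi)|+\frac1{2k}\int_\R\log\bigl|1+\xi\sech^2(kt/2)\bigr|\,\nu(t)\,dt.
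\end{equation}
Moreover $\int\nu_-\leq km$. If $m=0$, then $\Im(F'/F)\geq0$ for $0<y<\delta$, and
\begin{equation}\label{eq:nuD}
\nu(t)\geq\frac{k}{4\delta^2}\int_{L+1}^{L+2}\frac{D(x)\,dx}{1+\cosh k(x-t)}.
\end{equation}
\end{lemma}

\begin{proof}
The zeros of $F$ in $|y|<\delta$ form at most $m$ pairs $\pm\omega$, where $0<\Im\omega<\delta$. Let $P(\xi)=\prod_\omega(1-\xi/\sinh^2(k\omega/2))$, which is real by conjugate symmetry. The logarithmic derivative of $F(w)/P(\xi(w))$ is bounded and analytic in the strip. Since $\xi$ and $\xi'$ are real on $y=\delta$, its imaginary part there is $\delta\nu(x)$. On the other hand,
\[ \Im\frac12\tanh\frac{k(w-t)}2=\frac{\sin ky}{2(\cosh k(x-t)+\cos ky)} \]
has integral $y$ in $t$ and concentrates at $t=x$ as $y\uparrow\delta$. So the logarithmic derivative and $\frac12\int\tanh(k(w-t)/2)\nu(t)\,dt$ have bounded imaginary parts with the same boundary values. Both functions are odd, so they are equal. Integrating from $0$ to $w$ and pairing $t$ with $-t$ gives \eqref{eq:rep}.

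Let $G$ be the Green function of the strip $0<y<\delta$, with singularity $-\log|w-\omega|$. The function
\[ V(w)=u(x+iy)-u(x+i(2\delta-y))+\sum_\omega G(w,\omega) \]
is superharmonic in this strip. It equals $D$ on $y=0$, vanishes on $y=\delta$, and tends to $0$ at both ends. Hence $V\geq0$, and so $V_y\leq0$ on $y=\delta$. That is, $2\delta\nu(t)\geq\sum_\omega G_y(t+i\delta,\omega)$. Each $-G_y(\cdot+i\delta,\omega)$ is non-negative with integral at most $2\pi$, so $\int\nu_-\leq km$.

If $m=0$, then $\nu\geq0$, which gives the sign of $\Im(F'/F)$. Also $V$ is at least the Poisson integral
\[ \frac1{2\delta}\int_{L+1}^{L+2}\frac{D(s)\sin ky\,ds}{\cosh k(x-s)-\cos ky}. \]
Comparing normal derivatives on $y=\delta$ gives \eqref{eq:nuD}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:B}]
Suppose first that $\delta$ is generic. Put $b=\frac1{2k}\int\sech^2(kt/2)\nu_+(t)\,dt$ and $B=b+m$. Let $I(\xi)$ be the integral term in \eqref{eq:rep}. We have $\log(1+s)\leq s$ for $s>-1$, and $\log(1+s)\geq2s$ for $-1/2\leq s\leq0$. Therefore
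\[ I(\xi)\leq b\xi\quad(\xi\geq0),\qquad -2b|\xi|\leq I(\xi)\leq(m-b)|\xi|\quad(-1/2\leq\xi\leq0). \]
The range $-1/2\leq\xi\leq0$ corresponds to $w=iy$ with $|y|\leq\delta/2$, where $u\leq0$. Thus $\log|P(\xi)|\leq2b|\xi|$ in this range. If $m\geq1$, it follows that $|P|\leq e^m$ on $[-m/(2B),0]$. Chebyshev's bound for the growth of a polynomial outside an interval now gives, for all real $\xi$,
\[ \log|P(\xi)|\leq m+m\log(2+8B|\xi|/m)\leq Cm+B|\xi|/2. \]
The final bound is trivial if $m=0$. Inserting it in \eqref{eq:rep} proves \eqref{eq:growth}. It also gives $u(iy)\leq Cm-\frac12B\sin^2(ky/2)$, which proves \eqref{eq:decay}.

For general $\delta$, take generic values increasing to $\delta$. The corresponding numbers $B$ are bounded, by \eqref{eq:decay} at a fixed small $y$, and we pass to a subsequential limit.

If $m=0$, then \eqref{eq:varB} follows from \eqref{eq:decay} by letting $y\to0$. If $m\geq1$, we may assume that $B/m$ exceeds a large constant. Then \eqref{eq:decay} gives $F(iy)\leq1/2$ for some $y$ with $y^2\lesssim m/(Bk^2)$. Since $F(iy)=\E\cos(y(X-X'))\geq1-y^2\Var(X)$, we obtain \eqref{eq:varB}.
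\end{proof}

\section{Counting the zeros}\label{sec:count}

We now bring in the annulus.

\begin{lemma}\label{lem:count}
If $B\geq m$ and $u(x)\leq Be^{k|x|}$ for all real $x$, then $Bk^2\gtrsim\Lambda n$.
\end{lemma}

The square in $\Lambda$ comes from the next estimate. If $u$ is small on a short real interval, then it is small on a much longer imaginary one.

\begin{lemma}\label{lem:harnack}
For $a,h>0$ we have $\int_{-h}^h|u(iy)|\,dy\leq2ae^{\pi h/(2a)}u(a)$.
\end{lemma}

\begin{proof}
By \eqref{eq:wp}, the function $V=u(a)-u$ is non-negative and superharmonic in the strip $|x|<a$. Also $V(0)=u(a)$ and $|u(iy)|\leq V(iy)$. So it is enough to show that $\int_{-h}^hV(iy)\,dy\leq2ae^{\pi h/(2a)}V(0)$. By the Riesz decomposition we may assume that $V$ is either harmonic or a Green function $G(\cdot,\omega)$ of this strip.

In the first case, Harnack's inequality $V(iy)\leq e^{\pi|y|/(2a)}V(0)$ suffices. For the second, note that
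\[ \int_\R G(iy,\omega)\,dy=\pi(a-|\Re\omega|),\qquad G(0,it)=\log\coth\frac{\pi|t|}{4a}\geq2e^{-\pi|t|/(2a)}. \]
This proves the inequality for $\omega\in[-ih,ih]$. The maximum principle in $\omega$ extends it to the rest of the strip.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
We may assume that $L\geq\delta$, since increasing $L$ to $\delta$ changes $\Lambda$ by a bounded factor. For $a>0$ put
\[ J(a)=\sum_{j=1}^nK(a+s_j,\theta_j). \]
By \eqref{eq:Kbounds} and the sentence after it, $J(a)\geq n\tanh(a/2)$ and $J(2a)\leq2J(a)$.

We first find a point where $J$ is small. By \eqref{eq:roots}, $2u'(x)=J(x)+\sum_jK(x-s_j,\theta_j)$. Integrate this against the tent function $\chi$ of mass $1$ on $[L,L+2\delta]$. The left side gives at most $2u(L+2\delta)/\delta\lesssim kBe^\ell$. The terms with $s_j\leq L$ are non-negative. There are at most $m$ other terms. As $K$ is odd in its first variable, each of them equals
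\[ \int_0^\infty\bigl(\chi(s_j+t)-\chi(s_j-t)\bigr)K(t,\theta_j)\,dt=O(k), \]
by \eqref{eq:Kbounds} and $|\chi'|\leq\delta^{-2}$. Since $m\leq B$, there is $a_0\in[L,3L]$ with
\begin{equation}\label{eq:Jsmall} J(a_0)\lesssim kBe^\ell. \end{equation}

Let $Y=\eta\min\{1,L\ell\}$, where $\eta$ is a small constant. Since $kY=\eta\min\{k,\ell^2\}$, it suffices to prove that $nY\lesssim kBe^\ell$. If $Y\leq3L$, this follows from \eqref{eq:Jsmall} and $J(a_0)\geq n\tanh(L/2)$. So assume that $Y>3L\geq a_0$.

Replace $x\pm s_j$ by $x+s_j$ in \eqref{eq:roots}. The resulting function is harmonic for $x>0$, agrees with $u$ on $x=0$, and is $nx+O(1)$ at infinity. Its derivative at the real point $a$ is $J(a)$. Differentiating Poisson's formula, we get
\[ J(a)=n-\frac1{2\pi}\int_{-\pi}^\pi|u(iy)|\,\partial_aK(a,y)\,dy. \]
Write $\partial_aK(a,y)=\Phi(\cosh a)$, where $\Phi(s)=(1-s\gamma)/(s-\gamma)^2$ and $\gamma=\cos y$. Then
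\begin{equation}\label{eq:threeJ}
J(a_0)-\tfrac12J(Y)\geq J(a_0)-\tfrac32J(Y)+\tfrac12J(2Y)=\frac1{2\pi}\int_{-\pi}^\pi|u(iy)|\,T(y)\,dy,
\end{equation}
where
\[ T(y)=\tfrac12\bigl(\Phi(\cosh Y)-\Phi(\cosh2Y)\bigr)-\bigl(\Phi(\cosh a_0)-\Phi(\cosh Y)\bigr). \]
Suppose that $C_1Y\leq|y|\leq\pi$, with $C_1$ a large constant. For $1\leq s\leq\cosh2Y$ we then have
\[ -\Phi'(s)=\frac{2-\gamma^2-s\gamma}{(s-\gamma)^3}=\frac{2+\gamma}{(1-\gamma)^2}\bigl(1+O(C_1^{-2})\bigr). \]
Since $\cosh2Y-\cosh Y\geq3(\cosh Y-1)$, this shows that $T(y)\geq0$ for such $y$. For all other $y$ we have $|T(y)|\lesssim L^{-2}$, by \eqref{eq:Kbounds}.

Take $\eta=1/(2\pi C_1)$. Lemma~\ref{lem:harnack}, with $a=L/2$ and $h=C_1Y$, gives
\[ \int_{-C_1Y}^{C_1Y}|u(iy)|\,dy\leq Le^{\ell/2}u(L/2)\leq LBe^\ell. \]
Now \eqref{eq:threeJ} and \eqref{eq:Jsmall} yield $nY\lesssim J(Y)\lesssim J(a_0)+Be^\ell/L\lesssim kBe^\ell$, as required.
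\end{proof}

\section{A gain when $\pi/\delta$ is not an integer}\label{sec:log}

Here we prove the lower bound in the last case of Theorem~\ref{thm:order}.

\begin{lemma}\label{lem:log}
If $k$ is not an integer, $m=0$ and $L\geq1$, then $\Var(X)\geq c_\delta R^{-k}\sqrt L\,n$.
\end{lemma}

\begin{proof}
The constants below depend on $\delta$, but are uniform on any compact interval on which $\pi/\delta$ is never an integer. We may therefore assume that $\delta$ is generic. By Lemma~\ref{lem:rep} we have $\nu\geq0$. Taking two derivatives of \eqref{eq:rep} at $0$, and comparing slopes as $x\to\infty$, we find
\begin{equation}\label{eq:varnu}
\Var(X)=\frac k8\int\sech^2(kt/2)\nu(t)\,dt\asymp\int e^{-k|t|}\nu(t)\,dt,\qquad\int\nu=2n.
\end{equation}
Let $W(w)=u(w)-nx-c_\infty$, with the constant chosen so that $W\to0$ as $x\to+\infty$. Since $\nu$ is even, \eqref{eq:rep} gives
\begin{equation}\label{eq:W} W(x)=\frac1k\int\log\bigl(1+e^{k(t-x)}\bigr)\nu(t)\,dt. \end{equation}
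Put $\tau=W(L)>0$. By concavity of the logarithm, $e^{-ks}\tau\leq W(L+s)\leq\tau$ for $s\geq0$.

For $x>L$ the function $W$ is harmonic, so $W(w)=\tau\sum_{j\geq1}b_je^{-j(x-L)}\cos jy$. By \eqref{eq:wp} we have $W\leq\tau$ there, and hence $|b_j|\leq2$. Thus for $s>0$,
\[ e^{-ks}\leq\sum_{j<k}|b_j|+\frac{2e^{-\lceil k\rceil s}}{1-e^{-s}}. \]
Since $\lceil k\rceil>k$, a large constant $s$ gives $\sum_{j<k}|b_j|\geq c$. Now
\[ D(L+s)=2\tau\sum_{j\geq1}b_j\sin^2(j\delta)e^{-js}, \]
and $\sin j\delta\neq0$ for $1\leq j<k$. The sequences with $|b_j|\leq2$ and $\sum_{j<k}|b_j|\geq c$ form a compact set in the product topology. On this set the integral over $[1,2]$ of the absolute value of the last series is continuous and never zero. As $D\geq0$, we conclude that $\int_{L+1}^{L+2}D\gtrsim\tau$.

By \eqref{eq:nuD}, it follows that $\nu(t)\gtrsim\tau e^{-k(L-t)}$ for $0\leq t\leq L$. So \eqref{eq:varnu} gives
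\begin{equation}\label{eq:first} \Var(X)\gtrsim LR^{-k}\tau. \end{equation}
On the other hand, \eqref{eq:W} shows that $\tau\gtrsim\int\min\{1,e^{k(|t|-L)}\}\nu(t)\,dt$. If $\int_{|t|>L}\nu\geq n$, then $\tau\gtrsim n$ and \eqref{eq:first} finishes the proof. Otherwise, by the Cauchy--Schwarz inequality,
\[ \tau\Var(X)\gtrsim R^{-k}\Bigl(\int_{-L}^L\nu\Bigr)^2\geq R^{-k}n^2. \]
Multiplying this by \eqref{eq:first} gives $\Var(X)^2\gtrsim LR^{-2k}n^2$.
\end{proof}

\section{Constructing examples}\label{sec:examples}

This section supplies three upper bounds.

\begin{lemma}\label{lem:wide}
If $k>2$ and $L\geq1$, then $v\leq C_\delta R^{-k}\sqrt L$, where $C_\delta$ is locally bounded in $\delta\in(0,\pi/2)$.
\end{lemma}

\begin{lemma}\label{lem:thin}
There is an absolute constant $C_0$ such that if $k$ is an integer, $\ell\geq C_0$ and $\ell^2\leq k/C_0$, then $v\lesssim\ell^2R^{-k}$.
\end{lemma}

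\begin{lemma}\label{lem:exceptional}
For all $\delta$, $R$ and $m$, we have $v_m\lesssim v/(m+1)$.
\end{lemma}

The proof of Lemma~\ref{lem:thin} is a longer calculation, and is given in Appendix~\ref{app}.

\subsection{From potentials to random variables}

We use the following theorem of De Angelis \cite{DA}, in the form given in \cite[Theorem A]{BE}.

\begin{theorem}\label{thm:DA}
Let $P=a_0+\cdots+a_dz^d$ be a real polynomial with $a_0,a_1,a_{d-1},a_d>0$, and suppose that $|P(z)|<P(|z|)$ for $z\notin[0,\infty)$. Then all coefficients of $P^N$ are positive for all large $N$.
\end{theorem}

Call $U$ \emph{admissible} if it is weakly positive and differs by an affine function of $x$ from $\int\log|e^w-\z|\,d\mu(\z)$. Here $\mu$ is a non-zero finite positive measure on $A(\delta,R)$, invariant under conjugation. We write $\|\mu\|$ for its mass, and primes for derivatives along the real axis. The next lemma is a version of the approximation in \cite{BE} that keeps the zeros in $A(\delta,R)$.

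\begin{lemma}\label{lem:approx}
If $U$ is admissible, then $v\leq U''(0)/\|\mu\|$.
\end{lemma}

\begin{proof}
For $z=re^{iy}$ and $\z=|\z|e^{i\theta}$, direct expansion gives
\begin{equation}\label{eq:pair}
\log|z-\z|+\log|z-\bar\z|-2\log|r-\z|=\tfrac12\log(1+dM),
\end{equation}
where
\[ d=\frac{r(1-\cos y)}{(1+r)^2},\qquad M=\frac{4|\z|(1+r)^2\bigl((r^2+|\z|^2)\cos\theta-r|\z|(1+\cos y)\bigr)}{|r-\z|^4}. \]
The function $M$ is continuous in $(r,y,\z)$ on the compact set $[0,\infty]\times[0,\pi]\times A(\delta,R)$. Hence $\kappa=\log(1+dM)/(4d)$ extends to a continuous map from this set to $[-\infty,\infty)$, finite where $d=0$. Weak positivity says that $\int\kappa\,d\mu\leq0$ for all $(r,y)$.

Choose conjugation-invariant measures $\mu_j\to\mu$ on $A(\delta,R)$ with finite support and rational masses. By upper semicontinuity, $\limsup_j\max_{r,y}\int\kappa\,d\mu_j\leq0$. Also $\log|1+z|-\log(1+r)\leq-d$. Fix a rational $\eps>0$, and let $P$ be a monic polynomial whose zero measure is a multiple of $\mu_j$ plus an atom of mass $\eps$ at $-1$, both multiplied by the same integer. For large $j$ we obtain $\log|P(z)|-\log P(|z|)\leq-c'd$ for some $c'>0$.

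Letting $r\to0$ and $r\to\infty$ shows that the second and the penultimate coefficients of $P$ are positive. By Theorem~\ref{thm:DA}, a power of $P/P(1)$ is a probability generating function. Its ratio of variance to degree tends to $(U''(0)+\eps/4)/(\|\mu\|+\eps)$ as $j\to\infty$. Now let $\eps\to0$.
\end{proof}

\subsection{An example for large $R$}

We prescribe a potential in the strip and for large $x$, extend it by reflection, and then lower the extension until the pieces fit together.

\begin{proof}[Proof of Lemma~\ref{lem:wide}]
Constants may depend on $\delta$, locally uniformly. Since $v\leq1/4$, we may assume that $L$ is large. We work on the cylinder $\C/2\pi i\mathbb Z$, with $|y|\leq\pi$.

\medskip\noindent\textbf{Step 1: the harmonic part.} Put $\eps=L^{-1/2}$ and $q=k-1/L$, and define
\[ S(w)=(1+e^{-w})^{-q},\qquad Q=\frac1\eps-\frac1{\eps+S},\qquad h(w)=\Re\int_{-\infty}^wQ,\qquad G(x)=\frac{e^{qx}}{\eps^2+e^{qx}}. \]
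For $0<y\leq\delta$ we have $\arg S=q(y-\arg(1+e^w))\in(0,\pi)$. So $h$ is harmonic near the closed strip $|y|\leq\delta$, even in $y$, and decreasing for $0\leq y\leq\delta$.

For large $x$, $Q$ is a real power series in $e^{-w}$ that begins $Q(\infty)-q(1+\eps)^{-2}e^{-w}$, with $Q(\infty)\asymp\sqrt L$. Hence there is a constant $x_1>1$ such that $h$ extends harmonically to the half-cylinder $x\geq x_1-1$, and there
\begin{equation}\label{eq:hy} -h_y\asymp e^{-x}\sin y\qquad(0<y<\pi). \end{equation}
For $x\leq x_1+1$ we claim that
\begin{equation}\label{eq:Q} Q'(x)\gtrsim G(x),\qquad\Im Q(x+i\delta)\gtrsim e^{qx}. \end{equation}
The first bound follows from $Q'=qS(1+e^w)^{-1}(\eps+S)^{-2}$. For the second, on $y=\delta$ we have $|S|\asymp e^{qx}$, $\arg S\gtrsim1$ and $\pi-\arg S\gtrsim\eps^2+e^x$. So $\Im Q=\Im S/|\eps+S|^2\gtrsim e^{qx}(\eps^2+e^x)/(\eps^2+e^{2qx})\gtrsim e^{qx}$.

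Now define
\[ U_0(w)=\begin{cases}h(w)&|y|\leq\delta,\\ h(x+i(2\delta-|y|))&\delta\leq|y|\leq2\delta,\\ h(x)&2\delta\leq|y|\leq\pi.\end{cases} \]
This function is weakly positive. Write $t=|y|-\delta$. On $t>0$ we have $\Delta U_0=Q'(x)\mathbf 1_{t>\delta}$. By \eqref{eq:hy},
\begin{equation}\label{eq:gap} U_0-h\asymp e^{-x}t\qquad(x\geq x_1-1,\ t\geq0). \end{equation}

\medskip\noindent\textbf{Step 2: a barrier.} For $x\leq0$ and $0\leq t\leq\pi-\delta$, let
\[ \Gamma_0(x,t)=e^{qx}\sin qt-\tfrac1{10}e^{3kx/2}\sin(3kt/2)+C_1(t-\delta)_+^2G(x). \]
We check that $\Gamma_0\geq0$ and $\Gamma_0(0,t)\geq2c_1t$ for suitable constants $C_1,c_1>0$. We may assume that $q\geq3k/4$. For $t\leq2\delta/3$ the first term is at least $0.4qte^{qx}$ and the second is at least $-0.2qte^{qx}$. For $2\delta/3\leq t\leq\delta$ both are non-negative, and at $x=0$ one of them is at least $1/20$. At $t=\delta$ their sum is
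\[ e^{qx}\sin(\delta/L)+\tfrac1{10}e^{3kx/2}\gtrsim e^{qx}(\eps^2+e^{qx})=e^{2qx}/G. \]
So for $t\geq\delta$ we have $\Gamma_0\geq ce^{2qx}/G-Ce^{qx}(t-\delta)+C_1(t-\delta)^2G\gtrsim e^{2qx}/G$ if $C_1$ is large. This proves both assertions.

Since $G\geq e^{qx}/2$ and $\pi>2\delta$, a large $C_1$ also ensures that $\partial_t\Gamma_0\geq0$ at $t=\pi-\delta$. Thus $\Gamma_0$, like $c_1t$, has a concave corner on $|y|=\pi$. As $|G''|\leq q^2G$, we get $\Delta\Gamma_0\leq CG\mathbf 1_{t>\delta}$ on $t>0$, in the sense of distributions.

For $t\geq0$ put $\Gamma=\min\{\Gamma_0,c_1t\}$ if $x\leq0$, and $\Gamma=c_1t$ if $x\geq0$. These definitions agree near $x=0$. Put $\Gamma=0$ in the strip. An upper bound on the Laplacian is preserved under taking minima, so
\[ \Gamma\geq0,\qquad\Delta\Gamma\leq CG\mathbf 1_{t>\delta,\,x<0}\ \text{ on }t>0,\qquad\Gamma\leq Ce^{qx}t\ \text{ for }0\leq t\leq\delta. \]

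\medskip\noindent\textbf{Step 3: gluing.} Let $U_1=U_0-\eta\Gamma$ for a small constant $\eta>0$. By \eqref{eq:Q}, $U_1$ is subharmonic on $t>0$. As $t\downarrow0$ we have $U_0-h=(2\Im Q(x+i\delta)+o(1))t$. So for $x<x_1+1$, \eqref{eq:Q} also shows that $U_1\geq h$ near the lines $t=0$, with equality on them. Hence $U_1$ is subharmonic on $x<x_1+1$.

By \eqref{eq:gap}, we have $U_1\geq h$ for $|x-x_1|\leq1$ if $\eta$ is small, and $U_1\leq h$ for $x\geq x_2$, where $x_2$ is a large constant. Set $U=U_1$ for $x\leq x_1$ and $U=\max\{U_1,h\}$ for $x\geq x_1$. This function is subharmonic: on the remaining part of the lines $t=0$ it again touches $h$ from above. It is weakly positive, and it equals $h$ for $|y|\leq\delta$ and for $x\geq x_2$. It tends to $0$ as $x\to-\infty$ and is $Q(\infty)x+O(1)$ as $x\to\infty$. So, up to a constant, $U$ is the potential of a measure of mass $Q(\infty)$.

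\medskip\noindent\textbf{Step 4: the left end.} Put $x_3=x_2-2L$. For $x\leq x_3$ we have $\Gamma=\Gamma_0$, and the projection of the measure to the $x$-axis has density $O(Le^{qx})$. Apply \eqref{eq:pair} after scaling $|\z|$ to $1$. It shows that a conjugate pair of unit masses with real part $s$ contributes
\[ O\bigl(y^2e^{-|x-s|}(1+\log^+|x-s|^{-1})\bigr) \]
to $U(x)-U(w)$. Since $q\geq3/2$, all the mass in $x<x_3$ contributes $O(Le^{qx_3}y^2e^{-|x-x_3|})$. A unit mass at $x_3+i\pi$ contributes at least $cy^2e^{-|x-x_3|}$. We may therefore replace the mass in $x<x_3$ by an atom of mass $CLe^{qx_3}$ at $x_3+i\pi$, and keep weak positivity.

Translate so that $x_2-L$ becomes the origin. The result is admissible and has mass $\gtrsim\sqrt L$. Its second derivative at the origin is
\[ Q'(x_2-L)+O(Le^{qx_3})\lesssim Le^{-qL}=eLR^{-k}. \]
Lemma~\ref{lem:approx} completes the proof.
\end{proof}

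\subsection{Adding exceptional zeros}

We narrow a nearly Gaussian distribution by a polynomial weight, chosen by the classical Gauss quadrature argument.

\begin{proof}[Proof of Lemma~\ref{lem:exceptional}]
Lemmas~\ref{lem:B} and~\ref{lem:count} give $v\gtrsim\Lambda$. We first find a generating function $P$ with zeros in $A(\delta,R)$, mean $\lambda$ and variance $\sigma^2\lesssim v\deg P$, with the following property. The function $T=zP'/P-\lambda$ has a simple zero at $1$, and all its other zeros lie in the interior of $A(\delta,R)$.

If $R=1$ or $\delta=\pi$, take $P=(R+z)/(R+1)$. Otherwise take a generating function $f$ of degree $d$, with zeros in $A(\delta,R)$ and variance at most $2vd$. Let $P=\frac12(1+z)(z^df(z)f(1/z))^{j}$ with $j$ large, so that $\lambda=\frac12\deg P$. Comparing each $\Re(z/(z-\z))$ with $1/2$ shows that, away from the poles, $\Re T>0$ for $|z|\geq R$ and $\Re T<0$ for $|z|\leq1/R$. By Lemma~\ref{lem:rep} and the factor $1+z$, we have $\Im T>0$ for $0<\arg z\leq\delta$. Finally $T'>0$ on the positive axis. So $P$ has the required property.

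Choose $r\geq1$ with $m':=4r-4\leq m<4r$. Let $H$ be the orthogonal polynomial of degree $2r$ for a standard Gaussian $Z$, and let $x_1<\cdots<x_r$ be its positive zeros. From
\[ H(x)/H(0)=1-rx^2+\tfrac16r(r-1)x^4-\cdots \]
we get $\sum x_j^{-2}=r$ and $\sum x_j^{-4}\geq2r^2/3$, so $x_1^2\leq3/(2r)$. Put $g=H/(x^2-x_1^2)$. Gauss quadrature at the zeros of $H$ is exact in degree $4r-1$, so $\E Z^2g(Z)^2=x_1^2\,\E g(Z)^2$.

Now consider
\[ f_N=g\Bigl(\frac{z\frac{d}{dz}-N\lambda}{\sigma\sqrt N}\Bigr)^2P^N. \]
Its coefficients are those of $P^N$ multiplied by squares, and the first and last are positive for large $N$. By convergence of moments in the central limit theorem, the random variable with generating function $f_N/f_N(1)$ has variance $(x_1^2+o(1))\sigma^2N\lesssim v\deg f_N/(m+1)$.

It remains to locate the zeros. Let $P_0$ be the product of the distinct linear factors of $P$. Then $f_NP_0^{m'}/P^N$ is a polynomial of degree at most $m'\deg P_0$. After division by $N^{m'/2}$ it converges to a non-zero multiple of $(P_0T)^{m'}$, which has exactly that degree. So for large $N$ at most $m'$ zeros of $f_N$ lie outside $A(\delta,R)$.
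\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:LO}]
Take $B$ from Lemma~\ref{lem:B}. By \eqref{eq:growth} and Lemma~\ref{lem:count} we have $Bk^2\gtrsim\Lambda n$, so \eqref{eq:varB} proves the theorem.

Esseen's inequality \cite{Ess} states that $\sup_a\PP(|X-a|\leq t)\lesssim t\int_{-1/t}^{1/t}|\E e^{iyX}|\,dy$. For $t\geq k$, \eqref{eq:decay} bounds the integrand by $\min\{1,\exp(Cm-c\Lambda ny^2)\}$. The integral is therefore $O(\sqrt{(m+1)/(\Lambda n)})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The lower bound in the first part is Theorem~\ref{thm:main}. For the upper bound we may replace $k$ by $\lfloor k\rfloor$, since this shrinks $A(\delta,R)$ and multiplies $\Lambda$ by at most $e$. If $\ell\leq C_0$, the polynomial $1+z$ gives $v\leq1/4\lesssim\Lambda$. If $\ell^2\geq k/C_0$, the polynomial $1+(z/R)^k$ gives $v\leq kR^{-k}\lesssim\Lambda$. Lemma~\ref{lem:thin} covers the remaining case.

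The upper bound in the second part is Lemma~\ref{lem:exceptional}. For the lower bound, fix $m$ and take random variables with $n\to\infty$ and $\Var(X)/n\to v_m$. By \eqref{eq:varB} we may assume that $B/n\to\beta$, where $\beta k^2\lesssim(m+1)v_m$. We may also assume that the zero measures of $f_X(z)f_X(1/z)$, divided by $n$, converge to a measure $\mu$ of mass $2$ on $A(\delta,R)$.

Since $|\theta_j|\geq\pi/n$, the exceptional zeros contribute $O(m\log n)$ to \eqref{eq:roots} in $L^1_{\rm loc}(\C)$ and in $L^1_{\rm loc}(\R)$. Hence, in both senses,
\[ u/n\to U:=\int\log\left|\frac{e^w-\z}{1-\z}\right|d\mu(\z)-x. \]
So $U$ satisfies \eqref{eq:wp} almost everywhere, and then everywhere by the sub-mean value property. Lemma~\ref{lem:approx} gives $U''(0)\geq2v$. On the disc $|w|<\delta$ the function $U$ is harmonic, vanishes at the centre, and is at most $C\beta$ by \eqref{eq:growth}. The Borel--Carath\'eodory inequality gives $U''(0)\lesssim\beta k^2$. Thus $v\lesssim(m+1)v_m$.
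\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
The integer case and the range $2\leq R\leq e$ follow from Theorem~\ref{thm:sharp}. The last case follows from Lemmas~\ref{lem:log} and~\ref{lem:wide}. If $1<k<2$, then $\cos\theta_j\leq\cos\delta<0$ for all $j$, and \eqref{eq:roots} and \eqref{eq:K} give
\[ \Var(X)=\frac12\sum_j\partial_aK(s_j,\theta_j)\geq\frac{|\cos\delta|}{8R}\,n. \]
The polynomial $R+z$ shows that $v\leq1/R$.
\end{proof}

Finally we prove \eqref{eq:uniform}. By Theorems~\ref{thm:main} and~\ref{thm:sharp}, only the upper bound for $R\geq e$ remains, and then $\Lambda=kR^{-k}$. Choose an integer $j$ with $3\leq k/j\leq6$. The substitution $f(z)\mapsto f(z^j)$ and Lemma~\ref{lem:wide} give $v(\delta,R)\leq j\,v(j\delta,R^j)\lesssim jR^{-k}\sqrt{jL}$, as required.

\appendix
\section{Calculations from Section~\ref{sec:examples}}\label{app}

We prove Lemma~\ref{lem:thin}. We build a measure on the lines $x=\pm L$ whose potential is almost constant on a long rectangle, and then move its mass to the odd multiples of $\delta$. Put $Y=L\ell$, so that
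\[ kY=\ell^2,\qquad\delta=\pi Y/\ell^2,\qquad Y\leq1/C_0. \]
The constant $C_0$ is chosen last, and no other constant depends on it. By symmetry we take $0\leq y\leq\pi$.

\medskip\noindent\textbf{Step 1: boundary values.} Fix a smooth even function $\varphi:\R\to[0,1]$, decreasing on $[0,\infty)$, that equals $1$ exactly on $[-1,1]$, vanishes outside $[-2,2]$, and satisfies $|\widehat\varphi\,'(s)|\lesssim\exp(-c|s|^{2/3})$. For example, convolve $\mathbf 1_{[-3/2,3/2]}$ with the uniform distributions on $[-a_j,a_j]$ for $j\geq1$, where $a_j\propto j^{-3/2}$ and $\sum a_j=1/2$. Define
\[ \beta(y)=\int_0^y(1-\varphi(s/Y))\sin s\,ds=\sum_{j\geq0}\beta_j\cos jy=\beta_0-\cos y+\sum_{j\geq1}\psi_j\cos jy. \]
Then
\[ j\psi_j=\frac Y{2\pi}\bigl(\widehat\varphi((j-1)Y)-\widehat\varphi((j+1)Y)\bigr)=O\bigl(Y^2e^{-c(jY)^{2/3}}\bigr). \]
Since $jL\leq(jY)^{1/2}$ for $j\leq k$, it follows that for $1\leq r\leq4$,
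\begin{equation}\label{eq:psi}
\sum_{j\leq k/2}j^r|\psi_j|e^{10jL}\lesssim Y^{2-r},\qquad\sum_{j>k/2}j^r|\psi_j|\lesssim Y^{2-r}e^{-2\ell}.
\end{equation}

Let $H(w)=\sum_j\beta_je_j(x)\cos jy$, where $e_j(x)=\cosh jx/\cosh jL$ for $|x|\leq L$ and $e_j(x)=e^{-j(|x|-L)}$ otherwise. This is the bounded harmonic extension of $\beta$ from the lines $x=\pm L$. As $\beta'\geq0$ on $[0,\pi]$, the maximum principle gives $H_y\geq0$. We also have
\begin{align}
H_y&=\beta'(y)+O(\ell^{-1}\sin y)&&(|x|\leq2L),\label{eq:Hin}\\
H_y&\gtrsim\ell^{-1}e^{-|x|}\sin y&&(|x|\geq2L).\label{eq:Hout}
\end{align}
Indeed, \eqref{eq:Hin} follows from $|e_j(x)-1|\leq jL$, $|\sin jy|\leq j\sin y$ and \eqref{eq:psi}. By the maximum principle it is enough to prove \eqref{eq:Hout} on $x=2L$. For $y\geq2Y$ it follows from \eqref{eq:Hin}. For $y\leq2Y$, Poisson's formula gives
\[ H_y\geq\frac1\pi\int_{2Y}^{3Y}\frac{\sinh L\,\sin y\,\sin^2s\,ds}{(\cosh L-\cos(y-s))(\cosh L-\cos(y+s))}\gtrsim\frac LY\sin y. \]

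Let $H^*$ be the part of $H$ with $j\leq k/2$. By \eqref{eq:psi},
\begin{equation}\label{eq:trunc} |(H-H^*)_{yy}|\lesssim e^{-2\ell}e^{-|x|}. \end{equation}

\medskip\noindent\textbf{Step 2: the density.} Let $a=1+C_1Y$, with $C_1$ a large constant. The function $a(|x|-L)_+-H^*$ is harmonic off the lines $x=\pm L$. Across each line its $x$-derivative jumps by $\rho(iy)$, where
\[ \rho(w)=a+\sum_{1\leq j\leq k/2}j\beta_j(1+\tanh jL)\cosh jw. \]
Below we evaluate $\rho$ at $t+iy$. Separating the terms $1-\cosh w$ and using \eqref{eq:psi}, we find that for all real $t$,
\begin{equation}\label{eq:rhoall} |\rho^{(r)}|\lesssim k^r(Y+y^2)e^{k|t|/2}\qquad(r=0,1,2). \end{equation}
In the same way, for $|t|\leq10L$,
\begin{equation}\label{eq:rhonear}
\Re\rho\geq Y,\qquad|\rho|\lesssim Y+y^2,\qquad|\rho^{(r)}|\lesssim Y^{1-r}\quad(r=1,2,3).
\end{equation}
Since $\rho$ is real on both axes, this gives $|\Im\rho|\lesssim|t|\min\{1,y/Y\}$ in the same range.

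For $y<Y$ the function $\beta$ vanishes near $y$. The normal derivative of its Poisson integral then gives $\sum j\beta_j\cos jy=-\frac1{2\pi}\int_{-\pi}^\pi\beta(s)(1-\cos(y-s))^{-1}ds$. Differentiate twice, and use $\beta\geq0$ and $\beta\gtrsim Y^2$ on $[2Y,3Y]$, to get
\[ \sum_jj^3\beta_j\cos jy=\frac1{2\pi}\int_{-\pi}^\pi\beta(s)\frac{2+\cos(y-s)}{(1-\cos(y-s))^2}\,ds\gtrsim\frac1Y. \]
By \eqref{eq:psi}, the left side differs from $\rho''(iy)$ by $O(1/(\ell Y))$. The bound on $\rho'''$ now gives a constant $c_1>0$ such that $\Re\rho''\gtrsim1/Y$ for $|t|\leq10L$ and $y\leq(1+c_1)Y$. In this range, therefore,
\begin{equation}\label{eq:concave} \rho(t)-\Re\rho(t+iy)\gtrsim y^2/Y. \end{equation}

\medskip\noindent\textbf{Step 3: the discrete measure.} On each line, replace the measure $\rho(iy)\,dy/2\pi$ by the positive masses $\rho(iy_j)/k$ at the $k$ points $y_j=(2j+1)\delta$. Their images under $w\mapsto e^w$ lie in $A(\delta,R)$, and the total mass is $2a$. The change in the measure on one line is $\rho(iy)\sum_{r\neq0}(-1)^re^{irky}\,dy/2\pi$. For $j\neq0$, the potential of $e^{ijy}\,dy/2\pi$ at distance $d$ from the line is $-e^{-|j|d+ijy}/(2|j|)$. Summing, and using that $\rho$ has degree at most $k/2$, we see that the new potential is
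\[ U(w)=a(|x|-L)_+-H^*(w)+\sum_\pm\int_{-\infty}^{-|x\pm L|}I(t,y)\,dt, \]
up to an affine function of $x$, where
\[ I(t,y)=\Re(\rho\sigma)(t+iy),\qquad\sigma(w)=\frac{e^{kw}}{1+e^{kw}}. \]

We need three estimates for $I$:
\begin{align}
|I(t,0)-I(t,y)|&\lesssim k\ell^2y^2e^{kt/2}&&(t\leq-L),\label{eq:I1}\\
I(t,0)-I(t,y)&\geq-C(Y+y^2)e^{kt/2}&&(t<0),\label{eq:I2}\\
I(t,0)-I(t,y)&\gtrsim e^{kt}y^2/Y&&(-10L\leq t<0,\ y\leq(1+c_1)Y).\label{eq:I3}
\end{align}
For $t\leq-L$, \eqref{eq:rhoall} gives $|I|+k^{-2}|I_{yy}|\lesssim(Y+y^2)e^{kt/2}$. As $I$ is even in $y$, this proves \eqref{eq:I1}, and also \eqref{eq:I2} for these $t$.

Now let $-10L\leq t<0$, put $r=e^{kt}$, and write $\sigma(t+iy)=\sigma(t)-\alpha+i\alpha'$. This point lies on a circle of radius $r/(1-r^2)$ whose rightmost point is $\sigma(t)$. So $\alpha\geq0$, $|\alpha'|\leq r/(1-r^2)$ and $\alpha'^2\leq2\alpha r/(1-r^2)$. We have
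\[ I(t,0)-I(t,y)=(\rho(t)-\Re\rho)\sigma(t)+\alpha\Re\rho+\alpha'\Im\rho. \]
Since $|\alpha'\Im\rho|\lesssim r|t|/(1-r^2)\lesssim rL$, the rest of \eqref{eq:I2} follows from \eqref{eq:rhonear}. Moreover, by completing the square in $\sqrt\alpha$,
\[ \alpha\Re\rho+\alpha'\Im\rho\geq-\frac{r(\Im\rho)^2}{2Y(1-r^2)}\geq-\frac{Cry^2L^2}{Y^3}=-\frac{Cry^2}{\ell^2Y}. \]
Together with \eqref{eq:concave}, this proves \eqref{eq:I3}.

\medskip\noindent\textbf{Step 4: weak positivity.} We show that $U(x)-U(x+iy)\geq0$. By \eqref{eq:trunc}, replacing $H^*$ by $H$ changes this difference by $O(e^{-2\ell}y^2e^{-|x|})$. There are three cases.
\begin{enumerate}
\item Let $|x|\geq2L$. By \eqref{eq:Hout}, $H$ contributes at least $c\ell^{-1}y^2e^{-|x|}$. By \eqref{eq:I1}, the integrals contribute $O(\ell^2e^{-\ell/2}y^2e^{-|x|})$.
\item Let $|x|\leq2L$ and $y\geq(1+c_1)Y$. By \eqref{eq:Hin}, $H$ contributes $\beta(y)+O(y^2/\ell)\gtrsim y^2$. By \eqref{eq:I2}, the integrals contribute at least $-C(Y+y^2)/k\geq-Cy^2/\ell^2$.
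\item Let $|x|\leq2L$ and $y\leq(1+c_1)Y$. The contribution of $H$ is non-negative. One of $|x\pm L|$ is at most $L$. So by \eqref{eq:I3}, and \eqref{eq:I1} for $t\leq-10L$, the integrals contribute at least $(c\ell^{-2}e^{-\ell}-C\ell^2e^{-5\ell})y^2$.
\end{enumerate}
In each case the total is non-negative once $C_0$ is large. Thus $U$ is admissible.

\medskip\noindent\textbf{Step 5: the variance.} By \eqref{eq:trunc} and \eqref{eq:rhonear},
\[ U''(0)=H^*_{yy}(0)+2(\rho\sigma)'(-L)=H_{yy}(0)+O(kYe^{-\ell}). \]
On the rectangle $|x|<L$, $|y|<Y$, the function $H_y$ is harmonic, vanishes on the vertical sides, and is $O(L)$ by \eqref{eq:Hin}. Separation of variables gives $H_{yy}(0)=O(e^{-\pi Y/(2L)})=O(e^{-\ell})$. Hence $U''(0)\lesssim\ell^2e^{-\ell}$, and Lemma~\ref{lem:approx} proves Lemma~\ref{lem:thin}. \qed

\end{document}
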